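# The HoTT book reals without resizing: universal properties and independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Booij proved, assuming propositional resizing, that the Euclidean reals are initial among Cauchy structures that are sets. We remove both restrictions, answering his two open questions. We also prove the Escardó–Simpson universal property of the interval without resizing. We then show, under a large cardinal hypothesis, that the universe bound in our initiality theorem is optimal. Under the same hypothesis, the HoTT book reals cannot be constructed in any universe from univalence, W-types, propositional truncations and set quotients.

## 1. Introduction

### Setting

Let **T** be Martin-Löf type theory with Σ-, Π- and identity types, finite types, ℕ, W-types, propositional truncations, set quotients and function extensionality. It has univalent universes $\mathcal U_0:\mathcal U_1:\cdots$ closed under these constructions. Universes are à la Tarski, with explicit lifts. The computation rules for W-types, truncations and quotients are identifications. We assume no resizing, choice or higher inductive-inductive types.

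Following Booij [B], a *Cauchy structure* is a type $S$ with proposition-valued relations $\sim_\varepsilon$ for $\varepsilon:\mathbb Q_+$, and maps $\mathrm{rat}:\mathbb Q\to S$ and $\lim:\mathcal C_S\to S$. Here $\mathcal C_S$ is the type of *approximations*: maps $x:\mathbb Q_+\to S$ with $x_\delta\sim_{\delta+\varepsilon}x_\varepsilon$. The axioms are:

* (S0) if $s\sim_\varepsilon t$ for all $\varepsilon$, then $s=t$;
* (S1) if $|q-r|<\varepsilon$, then $\mathrm{rat}\,q\sim_\varepsilon \mathrm{rat}\,r$;
* (S2) if $\mathrm{rat}\,q\sim_\varepsilon y_\delta$, then $\mathrm{rat}\,q\sim_{\varepsilon+\delta}\lim y$;
* (S3) if $x_\delta\sim_\varepsilon\mathrm{rat}\,r$, then $\lim x\sim_{\varepsilon+\delta}\mathrm{rat}\,r$;
* (S4) if $x_\delta\sim_\varepsilon y_\eta$, then $\lim x\sim_{\varepsilon+\delta+\eta}\lim y$.

Reflexivity, symmetry and the triangle inequality are not assumed. Morphisms preserve $\sim$, $\mathrm{rat}$, $\lim$ and the paths given by (S0). A structure is *in* a universe $\mathcal V$ if its carrier and relations are. The *HoTT book reals* $\mathbb R_H$ [U, §11.3], if they exist, are the Cauchy structure with a contractible type of morphisms to every Cauchy structure.

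Let $\mathbb R:\mathcal U_1$ be the Dedekind reals with $\mathcal U_0$-valued cuts. Call a subset of $\mathbb R$ *closed* if it contains $\mathbb Q$ and the limits of all approximations in it. Closed subsets are Cauchy structures, with $x\sim_\varepsilon y$ meaning $|x-y|<\varepsilon$ [B, §3]. Define
$$E_{\mathcal V}=\{x:\mathbb R\mid x\text{ belongs to every closed }P:\mathbb R\to\mathrm{Prop}_{\mathcal V}\}.$$
This closed subset always exists in **T**, with values in the universe above $\mathcal V$. If there is a least $\mathcal V$-valued closed subset, it is $E_{\mathcal V}$. Under resizing, every $E_{\mathcal V}$ is the set $\mathbb R_E$ of *Euclidean reals*.

A *convex body* [ES] is a set $A$ with operations $m:A^2\to A$ and $M:A^{\mathbb N}\to A$ such that:

* $m$ is idempotent, commutative and cancellative;
* $m(m(x,y),m(z,w))=m(m(x,z),m(y,w))$ (transposition);
* $M_ix_i=m(x_0,M_ix_{i+1})$ (unfolding);
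* if $y_i=m(x_i,y_{i+1})$ for all $i$, then $y_0=M_ix_i$ (canonicity).

Homomorphisms are maps preserving $m$. An *interval object* is an initial convex body with two distinguished points.

### Previous results

Escardó and Simpson [ES] proved that $[0,1]\cap\mathbb R_E$ is an interval object in every elementary topos with a natural numbers object. Booij [B] transferred this to type theory with resizing, and proved two further results.

1. If $\mathbb R_H$ exists, it is the least closed subset of $\mathbb R$.
2. Under resizing, $\mathbb R_E$ is initial among Cauchy structures that are sets.

He asked whether (2) holds for arbitrary types. He also asked what initiality holds without resizing, given only a least closed subset.

The formalisations of Gilbert [G] and Brough [Br] take the higher inductive-inductive type as given. Lubarsky [L] showed that adjoining limits to $\mathbb Q$ once need not give a closed set. Lumsdaine and Shulman [LS] exhibited a higher inductive type whose existence is unprovable in ZF, assuming the consistency of large cardinals. That argument cannot apply to $\mathbb R_H$, which exists in ZF.

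### New results

Theorems A and B and Corollary C are proved in **T**, with no further hypotheses.

**Theorem A.** For every Cauchy structure $S$ in $\mathcal V$, whether or not it is a set, the type of morphisms $E_{\mathcal V}\to S$ is contractible.

This answers both of Booij's questions. Under resizing, $\mathbb R_E$ is homotopy-initial among all Cauchy structures. Without resizing, a least $\mathcal V$-valued closed subset is homotopy-initial for all structures in $\mathcal V$. If it is least among closed subsets of all universes, it is $\mathbb R_H$.

**Theorem B.** The set $I_{\mathcal V}=[0,1]\cap E_{\mathcal V}$ is a convex body. For every convex body $A$ in $\mathcal V$ and $a_0,a_1:A$, there is a unique homomorphism $I_{\mathcal V}\to A$ sending $0,1$ to $a_0,a_1$.

**Corollary C.** For $\mathcal V=\mathcal U_n$ with $n\ge1$, the following are equivalent.

1. There is a least $\mathcal V$-valued closed subset of $\mathbb R$.
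2. The Cauchy structures in $\mathcal V$ have a homotopy-initial object.
3. The category of sets in $\mathcal V$ has an interval object.

These objects are then $E_{\mathcal V}$, $E_{\mathcal V}$ and $I_{\mathcal V}$. In particular, if $\mathbb R_H$ exists, its unit interval has the interval universal property for convex bodies in every universe.

The remaining results, proved in ZFC, show what cannot be improved.

**Theorem D.** Assume there are infinitely many weakly compact cardinals and arbitrarily large inaccessible cardinals. For every $n\ge 0$:

1. **T** does not prove that the Cauchy structures in $\mathcal U_n$ have a homotopy-initial object, nor that the sets in $\mathcal U_n$ have an interval object. In particular, **T** does not prove that $\mathbb R_H$ exists in $\mathcal U_n$.
2. **T** does not prove that a least $\mathcal U_n$-valued closed subset has a morphism to every Cauchy structure in $\mathcal U_{n+1}$. So the universe bound in Theorem A is optimal.

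Theorem D makes no claim about **T** extended by general homotopy pushouts.

In a sheaf topos, put $R^0=\mathbb Q$, let $R^{\beta+1}$ be the set of limits of approximations in $R^\beta$, and take unions at limit ordinals.

**Theorem E.** For every infinite ordinal $\alpha$ there is a topological space in whose sheaf topos $\alpha$ is the least ordinal with $R^\alpha=\mathbb R_E$.

We freely use the elementary constructive theory of $\mathbb R$ [U, §11.2], including $|x_\delta-\lim x|\le\delta$.

## 2. Proof of Theorem A

Booij obtains the morphism from a fixed point theorem. We instead write down its graph as a $\mathcal V$-valued relation.

### Regular elements

Call $s:S$ *reflexive* if $s\sim_\varepsilon s$ for all $\varepsilon$. By (S1), each $\mathrm{rat}\,q$ is reflexive. Each $\lim y$ is reflexive too, since $y_\delta\sim_{2\delta}y_\delta$ gives $\lim y\sim_{4\delta}\lim y$.

By (S0) and [U, Theorem 7.2.2], the reflexive elements form a set. Anything equal to a reflexive element is reflexive. Hence
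$$s=t\ \text{ is a proposition whenever $s$ or $t$ is reflexive.}\tag{1}$$

For reflexive $s$, the constant map $\bar s$ is an approximation. Call $s$ *regular* if it is reflexive and $\lim\bar s=s$. By (1), this is a proposition. Applying (S4) to $\bar s$ gives, for regular $s$ and any approximation $y$,
$$s\sim_\varepsilon y_\delta\ \Rightarrow\ s\sim_{\varepsilon+2\delta}\lim y,\qquad y_\delta\sim_\varepsilon s\ \Rightarrow\ \lim y\sim_{\varepsilon+2\delta}s.\tag{2}$$

Each $\mathrm{rat}\,q$ is regular, by (S1), (S3) and (S0). If all $y_\delta$ are regular, so is $u=\lim y$. Indeed, (2) gives $u\sim_{4\delta}y_\delta$. Then (S4) gives $\lim\bar u\sim_{6\delta}u$ for all $\delta$, and (S0) applies.

### The graph

Below, $q,r$ range over $\mathbb Q$ and $a,\varepsilon$ over $\mathbb Q_+$. Write $s\in B(q,a)$ if $s$ is regular and
$$\forall r,\varepsilon.\quad |q-r|+a<\varepsilon\ \Rightarrow\ s\sim_\varepsilon\mathrm{rat}\,r.$$
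For $x:\mathbb R$ and $t:S$ define
$$\begin{aligned}
G_0(x,t)&:\quad t\text{ is regular, and }\ \forall r,\varepsilon.\ \ |x-r|<\varepsilon\Rightarrow t\sim_\varepsilon\mathrm{rat}\,r;\\
G_1(x,t)&:\quad \forall q,a,\varepsilon.\ \forall s\in B(q,a).\ \ |q-x|+a<\varepsilon\Rightarrow s\sim_\varepsilon t.
\end{aligned}$$
Let $G=G_0\wedge G_1$. No quantifier ranges over reals or predicates, so $G(x,t)$ is a proposition in $\mathcal V$.

**Lemma 1.** If $G_0(x,s)$, $G_1(y,t)$ and $|x-y|<\varepsilon$, then $s\sim_\varepsilon t$.

*Proof.* Choose $a$ with $|x-y|+2a<\varepsilon$ and $q$ with $|x-q|<a$. Then $G_0(x,s)$ gives $s\in B(q,a)$. Also $|q-y|+a<\varepsilon$, so $G_1(y,t)$ applies. ∎

By Lemma 1 and (S0), the type $D(x)=\sum_{t:S}G(x,t)$ is a proposition in $\mathcal V$. For $x\in D$, let $f(x)$ be the unique witness. By Lemma 1 again, $f$ preserves each $\sim_\varepsilon$.

**Lemma 2.** $D$ is closed, and $f$ preserves $\mathrm{rat}$ and $\lim$.

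*Proof.* For rational $r$, (S1) gives $G_0(r,\mathrm{rat}\,r)$, and the definition of $B(q,a)$ gives $G_1(r,\mathrm{rat}\,r)$.

Let $x$ be an approximation in $D$ with limit $y$. Then $t_\delta=f(x_\delta)$ is an approximation of regular elements, so $u=\lim t$ is regular.

Suppose $|y-r|<\varepsilon$. Choose $\delta$ with $|y-r|+2\delta<\varepsilon$. Then $|x_\delta-r|<\varepsilon-\delta$, so $t_\delta\sim_{\varepsilon-\delta}\mathrm{rat}\,r$. By (S3), $u\sim_\varepsilon\mathrm{rat}\,r$. This proves $G_0(y,u)$.

Suppose $s\in B(q,a)$ and $|q-y|+a<\varepsilon$. Choose $\delta$ with $|q-y|+a+3\delta<\varepsilon$. Then $|q-x_\delta|+a<\varepsilon-2\delta$, so $s\sim_{\varepsilon-2\delta}t_\delta$. By (2), $s\sim_\varepsilon u$. This proves $G_1(y,u)$. ∎

Thus $E_{\mathcal V}\subseteq D$, and $f$ restricts to a morphism $E_{\mathcal V}\to S$. It preserves the paths of (S0) by (1).

Let $h:E_{\mathcal V}\to S$ be any morphism. Each $h(x)$ is reflexive, and $h(x)=h(\lim\bar x)=\lim\overline{h(x)}$, so $h(x)$ is regular. Since $h$ preserves $\sim$ and $\mathrm{rat}$, we have $G_0(x,h(x))$. Lemma 1 and (S0) give $h(x)=f(x)$. By (1), the remaining data of a morphism with underlying map $f$ form a proposition. So the type of morphisms is contractible. ∎

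## 3. Proof of Theorem B

Write $E=E_{\mathcal V}$, $I=I_{\mathcal V}$, $\mathbb D=\mathbb Z[1/2]$, $x^+=\max(x,0)$ and $\langle x\rangle=\min(x^+,1)$.

Let $\varphi:\mathbb R\to\mathbb R$ be Lipschitz with $\varphi(\mathbb Q)\subseteq E$. For each $\mathcal V$-valued closed $P$, the set $\varphi^{-1}(P)$ is $\mathcal V$-valued and closed. Hence $\varphi(E)\subseteq E$. This applies to rational affine maps and to $\langle-\rangle$, and then to $y\mapsto x+y$ for $x\in E$. So $I$ is closed under $m(x,y)=(x+y)/2$ and $M_nx_n=\sum_n2^{-n-1}x_n$, and these make it a convex body.

### Linearisation

Part (a) of the next lemma is the standard embedding of a cancellative midpoint algebra. Part (c) is a form of the approximation property of [ES].

**Lemma 3.** Let $A$ be a convex body in $\mathcal V$, and let $o:A$.

* (a) $A$ embeds in a $\mathbb D$-module in $\mathcal V$, with $o=0$ and $m(u,v)=(u+v)/2$.
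* (b) $M_nc=c$, and $M_nm(x_n,y_n)=m(M_nx_n,M_ny_n)$.
* (c) If sequences $u,v$ in $A$ satisfy $u_n-v_n=2^nd$ for all $n$, then $d=0$.

*Proof.* (a) The map $t=m(o,-)$ is an injective endomorphism. On $\mathbb N\times A$, identify $(k,u)$ with $(l,v)$ when $t^lu=t^kv$. Put $(k,u)+(k,v)=(k+1,m(u,v))$. This operation is well defined, commutative and cancellative, with unit $(0,o)$. Transposition and the unit give associativity. Doubling has inverse $(k,u)\mapsto(k,tu)$. Take the group of differences, and embed $A$ by $u\mapsto(0,u)$.

(b) Apply canonicity to the constant sequence and to $i\mapsto m(M_nx_{i+n},M_ny_{i+n})$.

(c) We have $m(m(u_{n+1},o),v_n)=m(m(v_{n+1},o),u_n)$. Put $U=M_nu_n$ and $U'=M_nu_{n+1}$, and define $V,V'$ likewise. By (b), $U'+2V=V'+2U$. Unfolding gives $2U=u_0+U'$ and $2V=v_0+V'$. Hence $u_0=v_0$. ∎

### Scalars

Fix $A,a_0,a_1$. Let $Z$ be the set of homomorphisms $\lambda:A\times A\to A$ with $\lambda(u,u)=u$. By transposition and Lemma 3(b), $Z$ is a convex body under pointwise operations. It contains the projections $\pi_0,\pi_1$.

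Embed $Z$ in a $\mathbb D$-module $\Lambda$ with $\pi_0=0$. For $q\in\mathbb D$, write $q$ for $q\pi_1$. Since $m(\lambda(u,v),\lambda(v,u))=m(u,v)$, the set $Z$ is closed under $\lambda\mapsto1-\lambda$. So $J=2Z-1$ is closed under negation and dyadic convex combinations, and it contains $\pm1$ and $Z$.

For $x:\mathbb R$ and $w:\Lambda$ define the $\mathcal V$-valued relation
$$\Gamma(x,w):\quad\forall a,b\in\mathbb D.\ \ |ax+b|<1\Rightarrow aw+b\in J.$$
Call $x$ *good* if $\Gamma(x,w)$ for some $w\in Z$.

**Lemma 4.**

* (a) $\Gamma$ is the graph of a $\mathbb D$-linear partial function, and $\Gamma(1,1)$ holds.
* (b) If $x\in\operatorname{dom}\Gamma$ and $0<x<1$, then $x$ is good.
* (c) If all $z_n\in[0,1]$ are good, then $z=\sum_n2^{-n-1}z_n$ is good.

*Proof.* (a) Clearly $\Gamma(1,1)$ holds and $\Gamma$ is closed under dyadic multiples.

Suppose $\Gamma(x,w)$, $\Gamma(y,w')$ and $|a(x+y)/2+b|<1$. For a dyadic $c$ close enough to $a(y-x)/2$, we have $|ax+b+c|<1$ and $|ay+b-c|<1$. So $aw+b+c$ and $aw'+b-c$ lie in $J$, and so does their midpoint. Hence $\Gamma$ is closed under midpoints, and is a submodule.

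If $\Gamma(0,w)$, then $u_n=(2^nw+1)/2$ lies in $Z$ for all $n$. Lemma 3(c) with $v_n=1/2$ gives $w=0$. So $\Gamma$ is single-valued.

(b) Take $a=2$ and $b=-1$.

(c) By (a), the witnesses $w_n\in Z$ are unique, so they form a sequence. Put $w=M_nw_n$. Let $p_k$ and $p'_k$ be the sums over $n<k$ of $2^{-n-1}z_n$ and of $2^{-n-1}w_n$. Then $\Gamma(p_k,p'_k)$, and unfolding gives $w=p'_k+2^{-k}r_k$ with $r_k\in Z$.

Suppose $|az+b|<1$. Choose $j$ and $c\in\mathbb D$ with $|az+b-c|<2^{-j}$ and $|c|\le1-2^{1-j}$. Choose $k$ with $|ap_k+b-c|<2^{-j}$ and $|a|2^{j-k}\le1$. Then $s=2^j(ap'_k+b-c)$ and $s'=a2^{j-k}r_k$ lie in $J$. So
$$aw+b=c+2^{-j}s+2^{-j}s'$$
is a dyadic convex combination of $\pm1,0,s,s'$, and lies in $J$. ∎

**Lemma 5.** Every $x\in I$ is good.

*Proof.* Let $P(x)$ say that $x\in\operatorname{dom}\Gamma$, and that $(ax+b)^+$ is good for all $a,b\in\mathbb D$ with $ax+b<1$. This predicate is $\mathcal V$-valued and holds on $\mathbb D$. We show that it is preserved by limits, so that it also holds on $\mathbb Q$ and is closed.

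Let $x=\lim_\varepsilon x_\varepsilon$ with all $P(x_\varepsilon)$, and let $y=ax+b$ with $a,b\in\mathbb D$. Put
$$u_n=ax_{\varepsilon_n}+b-2^{-n-1},\qquad\varepsilon_n=2^{-n-5}/(1+|a|).$$
Then $u_n\in\operatorname{dom}\Gamma$, $u_n<y$, $u_n\to y$ and $0<u_{n+1}-u_n<2^{-n-1}$. By Lemma 4(b), each $2^{n+1}(u_{n+1}-u_n)$ is good. By Lemma 4(c), $y-u_0$ is good. So $y\in\operatorname{dom}\Gamma$, and in particular $x\in\operatorname{dom}\Gamma$.

Now assume $y<1$. Either $y>0$ or $y<1/4$. In the first case $y^+=y$ is good by Lemma 4(b). In the second case $u_0<0$, so
$$y^+=\sum_n2^{-n-1}z_n,\qquad z_n=2^{n+1}(u_{n+1}^+-u_n^+),\qquad 0\le z_n<1.$$
For each $n$, either $u_n<0$ or $u_{n+1}>0$.

* If $u_n<0$, then $z_n=(2^{n+1}u_{n+1})^+$, which is good by $P(x_{\varepsilon_{n+1}})$.
* If $u_{n+1}>0$, then $z_n>0$. Both $u_n^+$ and $u_{n+1}^+$ are good by hypothesis, so $z_n\in\operatorname{dom}\Gamma$. Thus $z_n$ is good by Lemma 4(b).

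Goodness is a proposition, so these case distinctions use no choice. By Lemma 4(c), $y^+$ is good.

Hence $E\subseteq P$. For $x\in I$, either $x<1$ or $1-x<1$. So $x$ or $1-x$ is good, and in both cases $x$ is good. ∎

For $x\in I$, let $\lambda_x\in Z$ be the element with $\Gamma(x,\lambda_x)$. By Lemma 4(a), $h_0(x)=\lambda_x(a_0,a_1)$ is a homomorphism with the required endpoints.

### Uniqueness

Let $h$ be another such homomorphism. The predicate $h(x)=h_0(x)$ is defined only on $I$, and need not extend to a $\mathcal V$-valued predicate on $\mathbb R$. We therefore argue without induction.

Embed $A$ in a module and put $d=h-h_0$. Then $d$ preserves midpoints and vanishes at $0,\frac12,1$. So for $c\in\{0,\frac12,1\}$,
$$d(2x-c)=2d(x)\quad\text{whenever }x,\,2x-c\in I.\tag{3}$$
Moreover, for $\lambda\in Z$,
$$u-u'=v-v'=e\quad\Rightarrow\quad\lambda(u,v)-\lambda(u',v')=e.\tag{4}$$
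To see this, apply $\lambda$ to the equation $m((u,v),(v',v'))=m((u',v'),(v,v))$.

For any function $F:I\to A$ define
$$(\Phi F)(x)=\lambda_{\langle8x-9/2\rangle}\Big(\lambda_{\langle8x-5/2\rangle}\big(F\langle2x\rangle,\,F\langle2x-\tfrac12\rangle\big),\ F\langle2x-1\rangle\Big).$$
Every $x\in I$ falls under one of the five overlapping cases below. Since $\lambda_0$ and $\lambda_1$ are the projections, $(\Phi F)(x)$ involves $F\langle2x-c\rangle$ only for the listed $c$.

| Case | Values of $c$ |
|---|---|
| $x<5/16$ | $0$ |
| $1/4<x<1/2$ | $0,\ 1/2$ |
| $7/16<x<9/16$ | $1/2$ |
| $1/2<x<3/4$ | $1/2,\ 1$ |
| $11/16<x$ | $1$ |

For each listed $c$ we have $2x-c\in I$. So by (3) and (4), $F-F'=2^nd$ implies $\Phi F-\Phi F'=2^{n+1}d$. Hence $(\Phi^nh)(x)-(\Phi^nh_0)(x)=2^nd(x)$ for all $n$. Lemma 3(c) gives $d(x)=0$. ∎

## 4. Proof of Corollary C

Here $\mathbb R$ lies in $\mathcal V$. So (1) makes $E_{\mathcal V}$ equivalent to a type in $\mathcal V$, and Theorems A and B give (2) and (3).

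Assume (2), with initial object $H$ and morphism $i:H\to\mathbb R$. By initiality, $i$ factors through every $\mathcal V$-valued closed subset, and hence through $E_{\mathcal V}$. Theorem A gives $f:E_{\mathcal V}\to H$. By initiality $fi=\mathrm{id}$. By uniqueness in Theorem A with target $\mathbb R$, the map $if$ is the inclusion. So $H\simeq E_{\mathcal V}$, and $E_{\mathcal V}$ is the image of $i$, which is $\mathcal V$-valued. This gives (1).

Assume (3), with interval object $H$ and canonical map $i:H\to[0,1]$. For a $\mathcal V$-valued closed $P$, put
$$P_1=\{y\mid\forall r:\mathbb Q.\ y+r\in P\},\qquad P_2=\{x\mid\forall y\in P_1.\ \forall q:\mathbb Q.\ y+qx\in P_1\}.$$
Then $P_2\subseteq P$ is a $\mathcal V$-valued closed $\mathbb Q$-subspace. So $i$ factors through the convex body $[0,1]\cap P_2$. As $P$ was arbitrary, $i$ factors through $I_{\mathcal V}$. As before, Theorem B shows that $i:H\simeq I_{\mathcal V}$. Finally, $x\in E_{\mathcal V}$ if and only if $\frac12+2^{-k}x$ lies in the image of $i$ for some $k$. This condition is $\mathcal V$-valued, giving (1).

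For the last assertion, apply this to all sufficiently large $\mathcal V$. ∎

## 5. A family of spaces, and Theorem E

From now on the metatheory is ZFC. Let $L$ be a linear order having an infinite ordinal $\alpha$ as an initial segment. Call its elements *levels*. Topologise $X=L\times(0,1)$ by giving $(\ell,r)$ the basic open neighbourhoods
$$N(\ell,r,U)=\{(\ell,r)\}\cup(L_{<\ell}\times U),$$
where $U\ni r$ is an open subinterval of $(0,1)$. Points of level $0$ are isolated. For $\beta\le\alpha$, the set $X_\beta=\beta\times(0,1)$ is open.

In sheaves on $X$, the object $\mathbb R$ is the sheaf of continuous real functions [MM, VI.8]. Every neighbourhood of $(\ell,r)$ contains $(0,r)$, so continuous functions satisfy
$$f(\ell,r)=f(0,r).\tag{5}$$
The function $g(\ell,r)=r$ is continuous. It is not locally constant at any point of nonzero level.

**Lemma 6.**

* (a) Near a point of level $\beta<\alpha$, every continuous function belongs to $R^{\beta+1}$. In particular, $\mathbb R_E=\mathbb R$ on $X_\alpha$.
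* (b) Let $0<\ell'<\ell$, and let $(f_\varepsilon)$ be an approximation on an open set $O$. Suppose each $f_\varepsilon$ is locally constant at all points of $O$ of level $\ell'$. Then the limit is locally constant at all points of $O$ of level $\ell$.

*Proof.* (a) Constant functions belong to $R^1$, which settles $\beta=0$. Let $\beta>0$, let $f$ be continuous on $N=N(\beta,r,U)$, and put $c=f(\beta,r)$. Define
$$f_\varepsilon=f-\max(-\varepsilon/2,\min(f-c,\varepsilon/2)).$$
This is an approximation with limit $f$. Each $f_\varepsilon$ is constant near $(\beta,r)$. All other points of $N$ have lower level, so by induction $f_\varepsilon\in R^\beta(N)$. Hence $f\in R^{\beta+1}(N)$.

(b) Let $N(\ell,r,U)\subseteq O$. This set contains $\{\ell'\}\times U$. So $s\mapsto f_\varepsilon(0,s)$ is locally constant on the interval $U$, and hence constant. By (5), every $f_\varepsilon$ is constant on $N(\ell,r,U)$, and so is the limit. ∎

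*Proof of Theorem E.* Take $L=\alpha$. Lemma 6(a) gives $R^\alpha=\mathbb R_E=\mathbb R$. By induction on $\beta$ and Lemma 6(b), sections of $R^\beta$ are locally constant at all points of level at least $1+\beta$. If $\beta<\alpha$ then $1+\beta<\alpha$, so $g\notin R^\beta(X)$. ∎

## 6. Proof of Theorem D

We put ill-founded levels above $\alpha$. The real $g$ is then Euclidean on the well-founded levels and not above them. We build universes whose types cannot detect the boundary between the two parts.

### 6.1 The ambient model

Let $\kappa_0<\kappa_1<\cdots$ be weakly compact. Thus each $\kappa_n$ is inaccessible, and every tree of height $\kappa_n$ with levels of size less than $\kappa_n$ has a cofinal branch. Put
$$\alpha=\sup_n\kappa_n,\qquad\theta=\alpha^+,\qquad\mu_n=\theta\cdot(n+1).$$
Let $L$ consist of $\alpha$, followed by elements $\xi^*$ for $\xi<\theta\cdot\omega$ in *reverse* order. So $0^*$ is the top level. The open sets
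$$Y_\xi=L_{\le\xi^*}\times(0,1)$$
decrease as $\xi$ increases, and all contain $X_\alpha$.

We use Shulman's theorem [S, Theorem 11.2 and Proposition 11.3]. The ∞-topos of sheaves on $X$ interprets Martin-Löf type theory with W-types, truncations and quotients. It has univalent universes $\mathcal U_0:\mathcal U_1:\cdots$ closed under the basic type formers. If these are chosen large enough, resizing holds and each $\mathrm{Prop}_{\mathcal U_n}$ is the subobject classifier.

Call this the *ambient* model. Open sets are propositions in it. Since open sets generate the ∞-topos, universal statements can be checked on sections over open sets.

For a proposition $p$, a type $A$ is *$p$-modal* if the canonical map $A\to(p\to A)$ is an equivalence. For a sheaf, this says that $A(O)\simeq A(O\cap p)$ for all $O$. We use these standard facts about open modalities [RSS]:

* The $p$-modal types are closed under Σ, identity types, and products over arbitrary types.
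* The type of $p$-modal types in a universe is $p$-modal.
* If $p\to p'$, then $p$-modal types are $p'$-modal.

### 6.2 Tame types

Call a sheaf $A$ on an open set *$n$-bounded* if $A(O)$ is an essentially $\kappa_n$-small space whenever $O\subseteq X_\beta$ for some $\beta<\kappa_n$. Such an $X_\beta$ has fewer than $\kappa_n$ open sets. So this condition is local, and defines a predicate on each ambient universe. The predicate is $X_{\kappa_n}$-modal, since it depends only on the restriction of $A$ to $X_{\kappa_n}$.

By inaccessibility, $n$-bounded types are closed under Σ, Π, identity types, countable limits, subtypes and set quotients. They include $\mathbb N$, $\mathbb R$ and all propositions.

We treat two models at once, given by two choices of index sets:
$$\text{Model I: }\ \Xi_n=\{\xi\mid\xi<\mu_n\},\qquad\qquad\text{Model II: }\ \Xi_n=\{\mu_n\}.$$
Define
$$\mathrm{Tame}_n(A)\ =\ (A\text{ is $n$-bounded})\ \wedge\bigvee_{\xi\in\Xi_n}\big(Y_\xi\to A\text{ is $X_{\kappa_n}$-modal}\big),$$
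and put $\mathcal U'_n=\sum_{A:\mathcal U_n}\mathrm{Tame}_n(A)$.

In Lemmas 7–9 we fix $n$ and write *bounded*, *modal* and *tame* for $n$-bounded, $X_{\kappa_n}$-modal and $\mathrm{Tame}_n$.

**Lemma 7.** If $A$ and all $B(a)$, for $a:A$, are tame, then
$$\bigvee_{\xi\in\Xi_n}\big(Y_\xi\to A\text{ and all }B(a)\text{ are modal}\big).$$

*Proof.* This is immediate in Model II. In Model I it is immediate on $Y_{\mu_n}$, where $Y_\xi$ holds for all $\xi\in\Xi_n$.

Consider a point $(\eta^*,r)$ with $\eta<\mu_n$. Choose a neighbourhood $N=N(\eta^*,r,U)$ and $\zeta\in\Xi_n$, with $\zeta>\eta$, such that $A$ is modal on $N\cap Y_\zeta=L_{\le\zeta^*}\times U$. For $\kappa_n\le\ell\le\zeta^*$ and $s\in U'\subseteq U$,
$$A(N(\ell,s,U'))\simeq A(\kappa_n\times U')\simeq\lim_{\beta<\kappa_n}A(\beta\times U').\tag{6}$$
This space is $\kappa_{n+1}$-small. So, up to homotopy, $A$ has fewer than $\theta$ germs at the points $(\zeta^*,s)$ with $s\in U$.

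For each such germ $a$, choose $\xi_a\in\Xi_n$ such that "$Y_{\xi_a}\to B(a)$ is modal" holds near its base point $(\zeta^*,s)$. It then also holds near $(\ell,s)$ for every $\ell\le\zeta^*$. Since $\mu_n$ has cofinality $\theta$, some $\xi\in\Xi_n$ exceeds $\zeta$ and all $\xi_a$.

Let $a$ be any germ of $A$ at a point $(\ell,s)\in N\cap Y_\xi$. If $\ell<\kappa_n$, every type is modal near this point. Otherwise (6) shows that $a$ comes from a germ at $(\zeta^*,s)$, so $B(a)$ is modal near $(\ell,s)$. ∎

**Lemma 8.** If $A$ is bounded and modal, then $\|A\|$ is modal. So is the quotient of $A$ by any equivalence relation with modal values.

*Proof.* Suppose $A$ is defined on $O$ and $\|A\|$ holds on $O\cap X_{\kappa_n}$. Let $N(\ell,r,U)\subseteq O$ with $\ell\ge\kappa_n$. For each $\beta<\kappa_n$, the sheaf $A$ has a section near $(\beta,r)$. So it has one on $\beta\times U_\beta$, for some rational interval with $r\in U_\beta\subseteq U$. One interval $U'$ occurs for cofinally many $\beta$. Hence $A(\beta\times U')$ is nonempty for all $\beta<\kappa_n$.

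Represent this tower by a strict tower of $\kappa_n$-small Kan complexes. To do so, recursively take each stage to be a minimal fibration over the limit of the earlier stages. The vertices form a tree of height $\kappa_n$ with levels of size less than $\kappa_n$. By weak compactness it has a cofinal branch. This gives a point of $A(\kappa_n\times U')\simeq A(N(\ell,r,U'))$. So $\|A\|$ holds on $O$.

For the quotient $Q$, argue internally, with $p=X_{\kappa_n}$. Quotients are effective, so the identity types of $Q$ are modal. Hence $Q\to(p\to Q)$ is an embedding. Given $z:p\to Q$, the type
$$F=\sum_{a:A}\prod_{u:p}\,[a]=z(u)$$
is bounded and modal, and $p\to\|F\|$. By the first part, $\|F\|$ holds. So the embedding is surjective. ∎

**Lemma 9.** Let $A:\mathcal U_n$ and $B:A\to\mathcal U_n$, with W-type $\mathsf W$. Then $\mathsf W$ is equivalent to a type in $\mathcal U_n$. It is modal if $A$ is modal, and bounded if $A$ and all $B(a)$ are bounded.

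*Proof.* Put $F(T)=\sum_{a:A}(B(a)\to T)$. The limit $\mathsf M$ of $1\leftarrow F1\leftarrow F^21\leftarrow\cdots$ satisfies $\mathsf M\simeq F\mathsf M$ [ACS]. By the closure properties above, $\mathsf M$ has all three properties claimed for $\mathsf W$.

Define $\iota:\mathsf W\to\mathsf M$ by $\iota(\sup(a,\psi))=(a,\iota\circ\psi)$, and let $\mathrm{wf}(t)$ be its fibre over $t$. Then
$$\mathrm{wf}(a,\varphi)\simeq\prod_{b:B(a)}\mathrm{wf}(\varphi(b)).\tag{7}$$
Call the $\varphi(b)$ the *children* of $(a,\varphi)$. By W-induction, each $\mathrm{wf}(\iota w)$ is contractible, so $\iota$ is an embedding. This gives boundedness and, with ambient resizing, the size claim. It remains to show that $\mathrm{wf}(t)$ is modal. We show that it is even $X_1$-modal.

Suppose $t_0\in\mathsf M(O)$, and $\mathrm{wf}(t_0)$ holds on $O\cap X_1$ but fails at a point $(\ell_0,r_0)\in O$. Choose $N_0=N(\ell_0,r_0,U_0)\subseteq O$. Using (7), recursively choose nested neighbourhoods $N_k=N(\ell_k,r_k,U_k)$ and sections $t_k\in\mathsf M(N_k)$ such that:

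* $t_{k+1}$ is a child of the restriction of $t_k$;
* $\mathrm{wf}(t_k)$ fails at $(\ell_k,r_k)$;
* the closure of $U_{k+1}$ in the real line lies in $U_k$.

By (7), each $\mathrm{wf}(t_k)$ holds on $N_k\cap X_1$, so $\ell_k>0$. By compactness there is $s\in\bigcap_kU_k$. The isolated point $(0,s)$ then lies in every $N_k$. Restricting to it gives an element of a W-type with an infinite descending sequence of children. This is impossible by W-induction. ∎

**Proposition 10.** With either choice of the sets $\Xi_n$, the universes $\mathcal U'_n$ give a model of **T**. Its Dedekind reals are the ambient $\mathbb R$, which is equivalent to a type in $\mathcal U'_0$.

*Proof.* Keep the ambient interpretation of types, and replace $\mathcal U_n$ by $\mathcal U'_n$. A subtype of a univalent universe is univalent, so only the closure conditions need checking.

*Type formers.* Closure under identity types is immediate. Closure under Σ and Π follows from Lemma 7. By ambient resizing, truncations and quotients of types in $\mathcal U_n$ are equivalent to types in $\mathcal U_n$. So Lemmas 7–9 give closure under truncations, quotients and W-types up to equivalence. This suffices, since their computation rules are identifications.

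*Base types.* A continuous function on $O\cap X_2$, with real or discrete values, extends uniquely to $O$ by (5). Continuity of the extension at $(\ell,r)$ follows from continuity at $(1,r)$. So the finite types, $\mathbb N$ and $\mathbb R$ are $X_2$-modal, and hence tame. By (5), the propositions $q<x$ and $x<q$ are $X_1$-modal. So every ambient Dedekind cut is $\mathcal U'_0$-valued.

*Lifts.* Choose $\xi\in\Xi_{n+1}$ with $\xi\ge\mu_n$. On $Y_\xi$, and in particular on $X_\alpha$, the predicate $\mathrm{Tame}_n$ just says "$n$-bounded and $X_{\kappa_n}$-modal". If $A$ is such a type and $O\subseteq X_\alpha$, then $A(O)\simeq\lim_{\beta<\kappa_n}A(O\cap X_\beta)$ is $\kappa_{n+1}$-small. So $\mathrm{Tame}_n$ implies $\mathrm{Tame}_{n+1}$.

*Universes.* On $Y_\xi$, the type $\mathcal U'_n$ is cut out of the type of $X_{\kappa_n}$-modal types by an $X_{\kappa_n}$-modal predicate. So it is $X_{\kappa_n}$-modal there, and hence $X_{\kappa_{n+1}}$-modal. For $O\subseteq X_\alpha$, the space $\mathcal U'_n(O)$ therefore embeds in the limit, over $\beta<\kappa_n$, of the spaces of $\kappa_n$-small sheaves on $O\cap X_\beta$. This limit is $\kappa_{n+1}$-small. Hence $\mathrm{Tame}_{n+1}(\mathcal U'_n)$. ∎

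### 6.3 The counterexamples

For a nonzero limit ordinal $\mu<\theta\cdot\omega$, let $C_\mu\subseteq\mathbb R$ be the sheaf of functions that are locally constant at every point outside $Y_\mu$. It has three properties.

* It is closed, and closed under midpoints. For limits, apply Lemma 6(b) with $\ell=\eta^*$ and $\ell'=(\eta+1)^*$, for each $\eta<\mu$.
* It is $\mathcal U'_n$-valued whenever $\mu\in\Xi_n$, because membership in it is true on $Y_\mu$.
* The proposition $g\in C_\mu$ holds exactly on $Y_\mu$.

Below, $\mathbb R_E$ denotes the ambient Euclidean reals.

*Proof of D(1).* Use Model I. If **T** proved the mere existence of a homotopy-initial Cauchy structure in $\mathcal U_n$, there would be one, $H:\mathcal U'_n$, over some neighbourhood $N$ of $(0^*,\frac12)$. After shrinking $N$, there is $\xi<\mu_n$ such that $H$ is $X_{\kappa_n}$-modal on $N\cap Y_\xi$.

Put $\mu=\xi+\omega<\mu_n$. Up to equivalence, $C_\mu$ is a Cauchy structure in $\mathcal U'_n$. So there is a morphism $i:H\to C_\mu\subseteq\mathbb R$.

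Apply Theorem A in the ambient model. It gives a morphism $\mathbb R_E\to H$ whose composite with $i$ is the inclusion into $\mathbb R$. By Lemma 6(a), the type
$$F=\sum_{h:H}\,i(h)=g$$
therefore has a section on $N\cap X_{\kappa_n}$. But $F$ is $X_{\kappa_n}$-modal on $N\cap Y_\xi$, because $H$ and $\mathbb R$ are. So it has a section on $N\cap Y_\xi$. Thus $g\in C_\mu$ holds at $(\xi^*,\frac12)$. This point lies outside $Y_\mu$, a contradiction.

For interval objects, use the same argument with $[0,1]\cap C_\mu$ in place of $C_\mu$, and Theorem B in place of Theorem A. Note that $g$ takes values in $[0,1]$. ∎

*Proof of D(2).* Use Model II. We claim that $C_{\mu_n}$ is the least $\mathcal U'_n$-valued closed subset.

Let $P$ be any such subset, over any open set. It contains $\mathbb R_E$, and so contains all locally constant functions. By Lemma 6(a), $P(x)$ holds on $X_{\kappa_n}$ for every $x$. Since $P(x)$ is $X_{\kappa_n}$-modal on $Y_{\mu_n}$, it holds on $Y_{\mu_n}$. Hence $C_{\mu_n}\subseteq P$.

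Now $C_{\mu_{n+1}}$ is a Cauchy structure in $\mathcal U'_{n+1}$. A morphism $C_{\mu_n}\to C_{\mu_{n+1}}$ is non-expanding and fixes $\mathbb Q$, so it must be an inclusion of subsets of $\mathbb R$. But at level $\mu_n^*$, the real $g$ belongs to $C_{\mu_n}$ and not to $C_{\mu_{n+1}}$. So no such morphism exists near a point of that level. ∎

## References

* [ACS] B. Ahrens, P. Capriotti, R. Spadotti. Non-wellfounded trees in homotopy type theory. TLCA 2015.
* [B] A. B. Booij. The HoTT book reals coincide with the Euclidean reals. arXiv:1706.05956.
* [Br] J. Brough. Formalizing the real numbers in homotopy type theory with Cubical Agda. arXiv:2604.24782.
* [ES] M. H. Escardó, A. Simpson. Euclidean interval objects in categories with finite products. arXiv:2504.21551. Extended abstract in LICS 2001.
* [G] G. Gilbert. Formalising real numbers in homotopy type theory. CPP 2017; arXiv:1610.05072.
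* [L] R. S. Lubarsky. On the Cauchy completeness of the constructive Cauchy reals. *Math. Logic Quarterly* 53 (2007); arXiv:1510.00639.
* [LS] P. L. Lumsdaine, M. Shulman. Semantics of higher inductive types. *Math. Proc. Cambridge Philos. Soc.* 169 (2020).
* [MM] S. Mac Lane, I. Moerdijk. *Sheaves in Geometry and Logic*. Springer, 1992.
* [RSS] E. Rijke, M. Shulman, B. Spitters. Modalities in homotopy type theory. *Logical Methods in Computer Science* 16(1) (2020).
* [S] M. Shulman. All (∞,1)-toposes have strict univalent universes. arXiv:1904.07004.
* [U] The Univalent Foundations Program. *Homotopy Type Theory: Univalent Foundations of Mathematics*. Institute for Advanced Study, 2013.
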